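\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Highly cyclically connected cubic graphs are hamiltonian\\ up to arbitrarily sparse local changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All known snarks have cyclic connectivity at most $6$. Jaeger and Swart conjectured that there are no others, and Thomassen conjectured that cubic graphs of high cyclic connectivity are even hamiltonian. Neither statement is known for any value of cyclic connectivity. We prove that both hold up to local changes which may be confined to an arbitrarily sparse set of edges prescribed in advance. For every $R$ there is a $k$ with the following property. If $G$ is a cyclically $k$-edge-connected cubic graph and every vertex is within distance $R$ of a set $S$ of edges, then $G/S$ has a spanning closed trail, $G$ has a $4$-flow with no zeros outside $S$, and $G$ can be made hamiltonian by flipping some edges of $S$. We also show that a cubic graph of large girth, whatever its connectivity, becomes $3$-edge-colourable after the deletion of any set of vertices that comes within distance $R$ of every vertex. The two conjectures themselves remain open.
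\end{abstract}

\section{Introduction}

Snarks, the bridgeless cubic graphs with no $3$-edge-colouring, are the graphs on which the $5$-flow conjecture, Fulkerson's conjecture and their relatives stand or fall. Two problems from this circle were decided in 2026: the cycle double cover conjecture was proved (see~\cite{Oum}) and the Petersen colouring conjecture was refuted (see~\cite{Pet}). Neither development explains what prevents a cubic graph from being colourable.

One feature is common to all known snarks: they have cyclic connectivity at most $6$. Goedgebeur, M\'a\v cajov\'a and \v Skoviera~\cite{GMS}, who showed that the smallest snarks with oddness at least $4$ and cyclic connectivity $4$ have $44$ vertices, denote by $m(\omega,k)$ the least order of a cyclically $k$-edge-connected snark with oddness at least $\omega$. They point out that for $k\ge7$ these numbers may not exist. This is the conjecture of Jaeger and Swart~\cite{JS}. Thomassen~\cite{Th} conjectured further that every cyclically $8$-edge-connected cubic graph is hamiltonian. Both problems are open with any constant in place of $7$ or $8$. The analogous statements for girth are false, as shown by Kochol~\cite{Ko}.

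Positive results are scarce. Kaiser, Kr\'al' and \v Skrekovski~\cite{KKS} proved that large girth forces the circular chromatic index of a bridgeless cubic graph to be close to $3$. Steffen~\cite{St} obtained a nowhere-zero $5$-flow when the cyclic connectivity is large in terms of the oddness. Lukot'ka and Rollov\'a~\cite{LR} showed that under high cyclic connectivity one of any three distant paths of a given length extends to a $2$-factor, and that two paths do not suffice. Closest in spirit to the present paper is Jaeger's theorem~\cite{Ja} that every $4$-edge-connected graph has a spanning closed trail. It applies to a cyclically $4$-edge-connected cubic graph once we contract a set of edges covering all the vertices.

We show that an arbitrarily sparse set of edges does the same job. A subgraph, or a set of vertices or edges, is \textit{$R$-dense} if every vertex of the graph is within distance $R$ of it. To \textit{flip} an edge of a cubic graph means to contract it and to split the resulting $4$-valent vertex into two adjacent $3$-valent vertices in one of the other two ways.

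\begin{theorem}\label{thm:main}
For every $R$ there exists $k$ such that the following holds. If $G$ is a cyclically $k$-edge-connected cubic graph and $S$ is any $R$-dense set of its edges, then $G/S$ has a spanning closed trail. Moreover, $S$ contains an induced matching whose edges can be flipped so as to turn $G$ into a hamiltonian, and hence $3$-edge-colourable, cubic graph.
\end{theorem}

\begin{corollary}\label{cor:flow}
Under the same assumptions, $G$ has a $\mathbb Z_2\times\mathbb Z_2$-flow all of whose zeros lie in $S$.
\end{corollary}

The constant $k$ depends neither on the order nor on the oddness of $G$, and no expansion is assumed. For large $R$ the graph $G/S$ may have average degree arbitrarily close to $3$, so it is far from having the two disjoint spanning trees on which Jaeger's argument rests.

If we are allowed to delete rather than contract, then girth alone suffices.

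\begin{theorem}\label{thm:delete}
For every $R$ there exists $g$ such that the deletion of any $R$-dense set of vertices from a cubic graph of girth at least $g$ leaves a $3$-edge-colourable graph.
\end{theorem}

This applies, for instance, to Kochol's snarks. Criteria for colourability based on density alone cannot reach beyond average degree $11/4$; see~\cite{CR}.

Let us be clear that Theorem~\ref{thm:main} does not settle either of the two conjectures, because $S$ cannot be empty. The value of $k$ given by the proof is also enormous.

The proof has three parts. In Section~\ref{sec:frac} we flip edges of $S$ so that the graph is far from bipartite everywhere; a fractional perfect matching can then be prescribed on any sparse subgraph. In Section~\ref{sec:round} we round such a fractional matching so that all long paths in its complement run into a prescribed target, at the price of errors at prescribed places. In Section~\ref{sec:trees}, the only one that uses connectivity, we construct two disjoint sparse trees which branch only at edges of $S$. They take over the roles of Jaeger's spanning trees: one is the target and the other corrects the errors. The parts are put together in Section~\ref{sec:main}, and Section~\ref{sec:rem} lists some problems.

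\section{Preliminaries}

\textbf{2.1. Connectivity and constants.} Throughout, $G$ is a finite cubic graph and $\delta(X)$ is the set of edges with exactly one end in $X$. With the usual convention about the smallest graphs (see~\cite{GMS}), a cyclically $k$-edge-connected cubic graph has girth at least $k$. We call $G$ \textit{$k$-solid} if its girth is at least $k$ and $|\delta(X)|\ge k$ whenever both $X$ and $V(G)-X$ have at least $k$ vertices. A nonempty set $X$ inducing a forest has $|\delta(X)|>|X|$, so cyclically $k$-edge-connected cubic graphs are $k$-solid.

Flipping an edge changes $|\delta(X)|$ by at most $2$, and only if the edge lies in $\delta(X)$. Flipping edges of an induced matching at worst halves the girth. Hence it turns a $k$-solid graph into a $\lfloor k/6\rfloor$-solid one.

By a \textit{constant} we mean a number independent of $G$. Constants are chosen one after another, and the girth and $k$ are chosen last. In particular, every ball of constant radius is a tree.

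\medskip\noindent
\textbf{2.2. Sparse subgraphs.} Let $X$ be a subgraph of $G$. A \textit{junction} of $X$ is a vertex of degree $3$ in $X$, a \textit{thread} is a maximal path whose inner vertices have degree $2$ in $X$, and a \textit{pendant edge} is an edge not in $X$ with an end in $X$. We say that $X$ is \textit{$d$-spaced} if every path of length at most $d$ with both ends in $X$ is contained in $X$. It is \textit{$d$-sparse} if, in addition, its junctions are at mutual distance greater than $d$. A union of threads of a $d$-sparse subgraph is again $d$-sparse, since a path in $X$ can leave and re-enter such a union only at junctions.

If $X$ is $d$-spaced and $1\le j<d/2$, then a vertex at distance $j$ from $X$ has one neighbour at distance $j-1$ and two at distance $j+1$. Let $\Phi_a(X)$ be the subgraph induced by the vertices at distance greater than $a$ from $X$. If $X$ is $(4a+2)$-spaced, it follows that $\Phi_a(X)$ has minimum degree at least $2$, and that its $2$-valent vertices are at distance at least $2a$ from each other in $\Phi_a(X)$. A \textit{route} to a pendant edge $e$ of $X$ is a path which runs in $\Phi_a(X)$ and then follows a shortest path to $X$ with last edge $e$.

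\begin{lemma}\label{lem:escape}
Let $a,\ell\ge5$, let $Q$ be $(4a+2)$-spaced, and let $X_1,\dots,X_m$ be $3^m\ell$-sparse. Then every vertex of $\Phi_a(Q)$ is joined in $\Phi_a(Q)$, by a path of length at most $3^m\ell$, to a vertex at distance at least $\ell$ from all the $X_i$.
\end{lemma}

\begin{proof}
Let $m=1$. From a vertex outside $X_1$ we simply walk away from $X_1$. From a vertex of $X_1$ take any path of length $4$ in $\Phi_a(Q)$. If it stays in $X_1$, then one of its inner vertices has degree $3$ in $\Phi_a(Q)$ and degree $2$ in $X_1$, and we can leave $X_1$ there. Thus $2\ell$ steps suffice. In general, apply this to $X_1,\dots,X_m$ in turn, with $3^{m-i}\ell$ in place of $\ell$ for $X_i$.
\end{proof}

\noindent
\textbf{2.3. Three tools.} We use the Lov\'asz Local Lemma in the following form. It follows from the general version~\cite{AS} by giving $A$ the weight $\Pr(A)e^{\varepsilon|A|}$.

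\begin{theorem}\label{thm:lll}
Consider finitely many independent random variables and finitely many events, each event $A$ depending on a nonempty set of $|A|$ variables. Suppose that for some $0<\varepsilon\le1$ and every variable, the sum of $\Pr(A)e^{\varepsilon|A|}$ over the events depending on it is at most $\varepsilon/2$. Then with positive probability none of the events occurs.
\end{theorem}

The second tool is a matroidal form of Haxell's theorem on independent transversals~\cite{Ha}.

\begin{theorem}\label{thm:ab}
Let a matroid on $E$ with rank function $\operatorname{rk}$ be equipped with a symmetric conflict relation and with weights $x\ge0$. Suppose that $x(E-F)\ge\operatorname{rk}(E)-\operatorname{rk}(F)$ for every flat $F$, and that the elements in conflict with any given element have total weight at most $1/2$. Then some base contains no conflicting pair.
\end{theorem}

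Indeed, by Aharoni and Berger~\cite{AB} such a base exists provided that for every flat $F$ the complex of conflict-free subsets of $E-F$ has connectivity $\eta\ge\operatorname{rk}(E)-\operatorname{rk}(F)$. By~\cite{ACK}, $\eta$ is at least half the total domination number of the conflict graph on $E-F$, and here this number is at least $2x(E-F)$.

We need two special cases. First, from disjoint classes of weight at least $1$ each we can choose a conflict-free transversal. Second, suppose that each edge of a family of $4\Delta$-edge-connected multigraphs conflicts with at most $\Delta$ edges of the family. Taking $x=1/(2\Delta)$ we obtain spanning trees of all the multigraphs with no conflict among their edges.

\begin{lemma}\label{lem:rep}
Let $h$ and $K$ be constants and let $Y$ be a subgraph of $G$ each component of which contains a circuit. Then there are disjoint sets $A_1,\dots,A_K\subseteq V(Y)$ such that all their vertices are at mutual distance greater than $h$ in $G$, and every vertex of $Y$ is joined to every $A_j$ by a path of constant length in $Y$.
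\end{lemma}

\begin{proof}
For a large constant $N$, partition a spanning forest of $Y$ into subtrees with between $N$ and $3N$ vertices. Divide the vertices of each subtree into $K$ nearly equal classes. Let two vertices conflict if their distance is at most $h$, and take a conflict-free transversal.
\end{proof}

The third tool concerns the connectors introduced by West and Wu~\cite{WW}. It is a special case of a theorem of DeVos, McDonald and Pivotto~\cite{DMP}.

\begin{theorem}\label{thm:conn}
Let $T$ be a set of vertices of a graph no two of which can be separated by fewer than $12$ edges. Then there are edge-disjoint paths, with ends in $T$ and no inner vertex in $T$, such that replacing each path by an edge yields a connected graph on $T$.
\end{theorem}

\section{Fractional matchings}\label{sec:frac}

Given $\phi\colon V(G)\to\{0,1,-1\}$, call an edge $uv$ \textit{faulty} if $\phi(u)+\phi(v)\ne0$. We say that $G$ is \textit{$\gamma$-frustrated} if every $\phi$ has at least $\gamma|\operatorname{supp}\phi|$ faulty edges. The next proof is in the spirit of the treatment of random signings by Bilu and Linial~\cite{BL}.

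\begin{lemma}\label{lem:flip}
For every $R$ there is $0<\gamma<1$ with the following property. Let $G$ have large girth and let $S$ be an $R$-dense set of edges at mutual distance at least $10$. Then $G$ can be made $\gamma$-frustrated by flipping some edges of $S$.
\end{lemma}

\begin{proof}
Split each $4$-valent vertex of $H=G/S$ in one of the three ways, independently and uniformly at random. Suppose that some $\phi$ has too few faulty edges in the resulting graph. We may assume that its support is connected. Let $X$ be the image of the support in $H$ and let $n=|X|$. Call a vertex of $X$ \textit{spoilt} if it is the image of an end of a faulty edge. Fewer than $4\gamma n$ vertices are spoilt, and every unspoilt vertex of $X$ has all its neighbours in $X$. At least half of the vertices of a tree have degree at most $2$, so for $\gamma<1/8$ the set $X$ contains a circuit, and $n$ is at least the girth of $H$.

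The \textit{record} of $\phi$ consists of $X$, its spoilt vertices, and the values of $\phi$ on the $3$-valent vertices of $X$. We count the records with $|X|=n$ in which $X$ contains a given vertex. A breadth-first search recovers $X$ and its spoilt vertices if we are told which of the vertices reached are spoilt and which of their neighbours lie in $X$. This gives at most $\sum_{i\le4\gamma n}\binom ni16^i$ possibilities. The values of $\phi$ are determined by one sign for each spoilt $3$-valent vertex and one for each component induced by the unspoilt $3$-valent vertices. Such a component is either adjacent to a spoilt vertex, or has minimum degree at least $2$ and hence more than $1/\gamma$ vertices. So at most $21\gamma n$ signs are needed. Altogether there are at most $e^{\beta n}$ records, where $\beta\to0$ as $\gamma\to0$.

Every vertex of $X$ is within distance $R$ of a vertex of $X$ which is spoilt or $4$-valent. For small $\gamma$ there are therefore at least $\theta n$ unspoilt $4$-valent vertices in $X$, where $\theta=4^{-R-2}$. The record dictates how each of them is split, because the two neighbours with value $1$ must go together. To each record assign the event that all these vertices are split as dictated. With $\varepsilon=1$, the sum in Theorem~\ref{thm:lll} is at most $\sum_n e^{\beta n}(e/3)^{\theta n}$, taken over all $n$ not smaller than the girth of $H$. This is less than $1/2$ if $\gamma$ is small and the girth is large.
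\end{proof}

Let $U$ be a $(4a+2)$-spaced subgraph. A function $x\colon E(G)-E(U)\to[0,1]$ is \textit{smooth} if
\begin{itemize}
\item it sums to $1$ at every vertex outside $U$,
\item at each vertex at distance $1,\dots,a$ from $U$ it has the same value on the two edges leading away from $U$, and
\item it differs from $1/3$ by at most $1/100$ on every edge incident with $\Phi_a(U)$.
\end{itemize}

\begin{lemma}\label{lem:smooth}
Let $G$ be $\gamma$-frustrated, where $2^{-a}\le\gamma/400$ and $\gamma<1$, and let $U$ be $(4a+2)$-spaced. Then every assignment of values from $[0,1]$ to the pendant edges of $U$ extends to a smooth function.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_a(U)$. The first two conditions determine $x$ outside $E(\Phi)$. The deviation from $1/3$ is halved with each step away from $U$, so it is at most $2^{-a}$ on the edges entering $\Phi$. It remains to find $y\colon E(\Phi)\to[-1/100,1/100]$ with prescribed sums $c_v$ at the vertices, where $|c_v|\le2^{-a}$, and to set $x=1/3+y$. By linear programming duality, $y$ exists if every $\phi\colon V(\Phi)\to\mathbb R$ satisfies
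$$\sum_v c_v\phi(v)\le\frac1{100}\sum_{uv\in E(\Phi)}|\phi(u)+\phi(v)|.$$
Both sides are the integrals over $t>0$ of the same expressions for the functions $\operatorname{sgn}(\phi)\mathbf 1_{|\phi|>t}$, so we may assume that $\phi$ has values in $\{0,1,-1\}$.

Let $s$ be the size of its support, $f$ the number of faulty edges in $\Phi$, and $b$ the number of vertices of the support at distance $a+1$ from $U$. From each of these $b$ vertices a binary tree of depth $a$ leads away from $U$, and these trees are disjoint. Each of them either lies in the support or contains a faulty edge, so $b\le f+2^{-a}s$. Extending $\phi$ by zero we get $\gamma s\le f+b\le2f+2^{-a}s$, whence $s\le4f/\gamma$. The left-hand side is thus at most $2^{-a}s\le f/100$.
\end{proof}

\section{Rounding theorem}\label{sec:round}

Given a subgraph $W$ and a set $M\subseteq E(G)-E(W)$, a \textit{strand} is a path which has no edge in $M$ and no five consecutive vertices in $W$.

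\begin{theorem}\label{thm:round}
For all $a\ge5$ and $\rho$ there exists $D$ such that for every $\rho'$ there exists $L$ for which the following holds in every cubic graph $G$ of large girth. Let $U$ be $(4a+2)$-spaced, and let $Z$ and $W$ be unions of components of $U$, possibly equal, with $Z\cup W=U$. Let $x\colon E(G)-E(W)\to[0,1]$ sum to $1$ at every vertex outside $W$, be smooth on $E(G)-E(U)$, and have only the values $0$ and $1$ on the edges incident with $Z-W$. Suppose that
\begin{itemize}
\item[{\rm(i)}] every vertex of $\Phi_a(U)$ has a route of length at most $\rho$ to a pendant edge of $Z$ with value at most $1/3$;
\item[{\rm(ii)}] every vertex of $\Phi_a(U)$ has a route of length at most $\rho'$ to a pendant edge of $W$ with value $1/3$;
\item[{\rm(iii)}] every path of length $\ell$ avoiding $Z$ meets $W$ in at most $10(\ell/D+1)$ components.
\end{itemize}
Then there is a set $M\subseteq E(G)-E(W)$ which has exactly one edge at every vertex outside $W$, contains all edges of value $1$ and none of value $0$, and is such that every strand of length $L$ meets $Z$.
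\end{theorem}

\begin{proof}
The vectors $z$ with $\lfloor32x\rfloor\le z\le\lceil32x\rceil$ and with sum $32$ at every vertex outside $W$ form a nonempty polytope. Its constraint matrix is part of the incidence matrix of a graph, so its vertices are half-integral. Doubling one of them gives integer weights $m(e)$ with sum $64$ at every vertex outside $W$ and with $|m(e)-64x(e)|<2$. Where $x(e)$ is $0$ or $1$ we have $m(e)=64x(e)$.

We halve the weights in six rounds, by a random version of the Euler partition method~\cite{Ga}. Suppose that the current vertex sum is $r\in\{64,32,\dots,2\}$. Give each edge $e$ a set of $\lambda(e)=\min\{m(e),r-m(e)\}$ \textit{lanes}. At a vertex outside $W$, with edges $e_1,e_2,e_3$, the numbers $\lambda_i=\lambda(e_i)$ have an even sum and satisfy the triangle inequalities. Hence the lanes at this vertex can be paired so that paired lanes lie on different edges. Every such pairing has $n_{12}=(\lambda_1+\lambda_2-\lambda_3)/2$ pairs between $e_1$ and $e_2$, and similarly for $n_{13}$ and $n_{23}$. Choose one uniformly at random.

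The pairings join the lanes into non-backtracking walks, which we call \textit{chains}; a chain can end only in $W$. Sign the lanes of each chain alternately $+$ and $-$, choosing between the two possibilities by a fair coin, and put
$$m'(e)=\tfrac12\bigl(m(e)-\lambda(e)\bigr)+\text{the number of positive lanes on }e.$$
The new weights lie between $0$ and $r/2$ and sum to $r/2$ at every vertex outside $W$. The weights $0$ and $r$ become $0$ and $r/2$. After the last round, let $M$ be the set of edges of weight $1$.

All random choices are stored in independent variables $\xi_v$, one for each vertex. For $v\notin W$ the variable lists a pairing for every round and every triple of weights. For $v\in W$ it lists a sign for every round and every potential lane at $v$. A chain with two ends takes its sign from the end which comes first in a fixed order. In $G$ the process breaks down if a closed chain appears. We therefore first analyse it on the universal covering tree $\mathbb T$ of $G$, with independent variables at all vertices and with additional coins for infinite chains.

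The \textit{history} of an edge is the list of signs of its lanes in all rounds. Reveal the history of one edge of $\mathbb T$ and then explore outwards: on entering a vertex $v$ along an edge $e_1$, reveal the pairings at $v$ and the histories of the other two edges $e_2$ and $e_3$.

\medskip\noindent
Claim 1. \textit{Conditionally on everything revealed before $v\notin W$ is entered, in each round the pairing at $v$ is uniform and the pairs between $e_2$ and $e_3$ receive independent fair signs.}

\medskip\noindent
Proof of Claim~1. In a single round, given the previous ones, the pairings are independent and uniform, and distinct chains have independent fair signs. A chain passing from $e_2$ to $e_3$ lies entirely beyond $v$, because $\mathbb T$ is a tree, so it has not been met before. The same holds for a chain starting at a vertex of $W$ along an outgoing edge. The probability of any outcome on a finite subtree is therefore a factor for the first edge times the product, over all rounds and vertices, of the probabilities of these local choices. Grouping the factors by vertices proves the claim.

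\medskip\noindent
Claim 2. \textit{There is an absolute constant $p>0$ such that, under the same conditioning:}
\begin{itemize}
\item[(a)] \textit{if $e_1\notin M$ and $e_3$ has positive initial weight, then $e_3\in M$ with probability at least $p$;}
\item[(b)] \textit{if all three initial weights at $v$ lie in $[16,32)$, then any given lane of $e_1$, in any round, is paired with a lane of $e_2$ with probability at least $p$.}
\end{itemize}

\noindent
Proof of Claim~2. There are only boundedly many local configurations, so it suffices to show that the probabilities are positive. Write $m_i=m(e_i)$.

(a) We show that $m_3>0$ can be preserved in each round. Since $e_1\notin M$, we always have $m_1'<r/2$. If $m_3>r/2$ or $m_2=0$, then $m_3'>0$ automatically. If $n_{23}>0$, we can make a lane of $e_3$ positive. In the remaining case $\lambda_1=\lambda_2+m_3$. This excludes $m_2>r/2$, which would give $\lambda_2=m_1+m_3>\lambda_1$. Hence $\lambda_1=r-m_1$, and $m_1'<r/2$ means that $e_1$ has a negative lane. Pair it with a lane of $e_3$.

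(b) If $e_1$ has a lane in some round, then it has one in all earlier rounds. We maintain the conditions
$$n_{12}>0,\qquad n_{13}\le\lambda_2,\qquad m_3\le r/2.$$
They hold initially, when $n_{12}=32-m_3$ and $n_{13}=32-m_2$. They also hold whenever $\lambda_1>0$ and $m_3\le m_2$. Assuming them, pair as many negative lanes of $e_1$ as possible with $e_2$, and sign all pairs between $e_2$ and $e_3$ positively on $e_2$. Then either $m_3'=0$, or all lanes of $e_2$ are positive and $m_2'\ge\lambda_2\ge n_{13}\ge m_3'$. In both cases $m_3'\le m_2'$. So we can reach the given round with $n_{12}>0$, which proves Claim~2.

\medskip

Outside $W$ a strand has only one way to continue. By (iii), a strand of length at most $L$ avoiding $Z$ has at most $J=\lceil40(L/D+1)\rceil$ vertices in $W$. It is thus determined by $M$, its first edge, its length, and an \textit{instruction}, that is, a binary word of length $J$ telling it where to turn at the vertices of $W$. When following an instruction we stop if we reach $Z$, if the letters run out, or if the path ceases to be a strand.

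\medskip\noindent
Claim 3. \textit{Put $\rho_1=2\rho+2a+8$ and $\rho_2=2\rho'+2a+8$. From any moment of an outward exploration along a path, a strand following a given instruction stops within $\rho_1$ steps with probability at least $p^{\rho_1}$, and a chain ends within $\rho_2$ steps with probability at least $p^{\rho_2}$.}

\medskip\noindent
Proof of Claim~3. Unless it stops, the strand reaches a vertex $v$ of $\Phi_a(U)$ within $2a+6$ steps. Take a path of length $\rho+1$ leading forwards from $v$ in $\Phi_a(U)$, append a route given by (i), and cancel any backtracking. The result is a forward route from $v$ of length at most $2\rho+1$. Since $x$ is smooth, every edge branching off this route has value at least $1/4$. By Claim~2(a) the strand follows the route with probability at least $p^{2\rho+1}$. For a chain, which cannot enter $Z-W$, we argue in the same way using (ii) and Claim~2(b); all values along the route are now within $1/100$ of $1/3$. This proves Claim~3.

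\medskip

We return to $G$. For each directed edge $e$ and each instruction we define a \textit{test}. It computes the history of $e$ and then follows the strand from $e$, computing further histories as they are needed. To find the signs on an edge in some round, it follows every chain through that edge to both ends. At each vertex $v$ on the way it inspects $\xi_v$ and computes, recursively from the earlier rounds, the weights of the three edges at $v$. The test \textit{fails}, and halts, as soon as it has followed one chain for $L^2$ steps, or the strand for $L$ steps without meeting $Z$. If no test fails, then every chain has two ends, the set $M$ is defined, and it has all the required properties.

There is an absolute constant $c$ such that a test inspects at most $L^c$ variables. Call a path a \textit{segment} if it is a single edge, a part of a chain of length at most $L^2$, or a strand of length at most $L$ avoiding $Z$. Any two vertices visited by one test are joined by a walk made of at most $30$ segments, and hence by a path made of at most $30$ segments. Such a path from a given vertex has a \textit{description}, which states for each segment its kind, its length, its initial direction, and either its round and first lane or its instruction. Increasing $c$ if necessary, there are at most $N=L^c2^{30J}$ descriptions. In any outcome each of them determines at most one path.

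To every failing run of a test assign the event that the variables inspected have the values seen in that run. Fix a vertex $v$. The total probability of the events depending on $\xi_v$ is the expected number of failing tests that inspect $\xi_v$. All these tests take place in a ball of constant radius about $v$, so the expectation can be computed in $\mathbb T$.

In any outcome at most $3\cdot2^JN$ tests inspect $\xi_v$. Suppose that one of them fails, and let $P$ be the long segment it has found. The path from $v$ to one of the two ends of $P$ finishes with at least half of $P$. Hence some description yields a path from $v$ whose last segment is a strand of length at least $L/2$ or a part of a chain of length at least $L^2/2$. Put $\beta=p^{\rho_1}/(4\rho_1)$. By Claim~3, for a fixed description this has probability at most $e^{-\beta L}$ once $L$ is large in terms of $\rho_1$ and $\rho_2$. The expectation is therefore at most
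$$3L^{2c}\,2^{61J}e^{-\beta L}.$$
Since $\beta$ depends only on $a$ and $\rho$, we can choose $D$ in terms of $a$ and $\rho$ so that this bound is $O(e^{-\beta L/2})$. For large $L$, Theorem~\ref{thm:lll} with $\varepsilon=L^{-c}$ gives an outcome in which no test fails.
\end{proof}

\section{Two sparse trees}\label{sec:trees}

Let $S$ be a matching. An \textit{$S$-tree} is a tree in $G$ with a distinguished set of its edges, called \textit{nodes}, such that all nodes belong to $S$ and every leaf and every junction is an end of a node. The remaining edges form paths between nodes, called \textit{wires}. Some pendant edges incident with nodes are designated as \textit{sockets}, and we require every node to have a pendant edge which is not a socket.

\begin{theorem}\label{thm:trees}
For all $R$ and $a\ge5$ there exists $\rho$ such that for every $D$ there exist $\rho'$ and $k$ with the following property. Every $k$-solid cubic graph with an $R$-dense matching $S$ contains disjoint $S$-trees $Z$ and $W$ such that $U=Z\cup W$ is $(4a+2)$-spaced and
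\begin{itemize}
\item[{\rm(i)}] every vertex of $\Phi_a(U)$ has a route of length at most $\rho$ to a socket of $Z$;
\item[{\rm(ii)}] every vertex of $\Phi_a(U)$ has a route of length at most $\rho'$ to a socket of $W$;
\item[{\rm(iii)}] every path of length $\ell$ meets $W$ in at most $10(\ell/D+1)$ components.
\end{itemize}
\end{theorem}

The proof needs one auxiliary result. A \textit{$t$-network} is a $t$-dense subgraph of minimum degree at least $2$ in which every edge lies on a thread of length at most $t$ joining two junctions.

\begin{lemma}\label{lem:net}
For all $m$ and $d$ there exists $t$ such that every cubic graph of large girth contains $m$ disjoint $t$-networks whose union is $d$-sparse.
\end{lemma}

\begin{proof}
Put $\ell=d+1$, $s=6\ell$ and $\alpha=4^{-s}/m$, and let $r$ be large. Choose a maximal set of \textit{centres} at mutual distance greater than $2r$. Assign each vertex to its nearest centre, breaking ties by a fixed order, and call the distance between them the \textit{depth} of the vertex. The resulting cells induce trees, and two cells are joined by at most one edge. Such an edge determines a path between the two centres, which we call a \textit{link}. A link of length $n$ gets weight $2^{-n/2}\le2^{-r}$. If it leaves a cell from a vertex of depth $i$, then $2i\le n\le2i+2$. By Kraft's equality, the links through a vertex of depth $j\ge1$ have total weight between $2^{-j}$ and $2^{1-j}$.

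Independently for each centre, choose one of $m$ colours at random and grow a random tree, its \textit{hub}. The hub starts in all three directions, branches both ways at depths $\ell,2\ell,\dots,5\ell$, elsewhere continues in one random direction, and stops at depth $s$. In each of its three branches declare one of the $32$ leaves, chosen at random, an \textit{exit} and the others \textit{entries}. A vertex of depth $s$ is an exit with probability $2^{1-s}$ and an entry with probability $31\cdot2^{1-s}$.

Fix a vertex $v$ of depth $s$ and a colour, and consider the links through $v$ whose other centre has this colour. Those passing through an entry of the other hub have expected total weight at least $62\alpha$, and those passing through an exit at most $4\alpha$. Distinct links through $v$ lead to distinct centres. By Hoeffding's inequality, the first weight is at least $32\alpha$ and the second at most $8\alpha$, except with probability $\exp(-\Omega(2^r))$. Each of these events shares variables with $2^{O(r)}$ others. By the Local Lemma we may assume that both bounds hold for all $v$ and all colours.

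A \textit{candidate} for an exit is a link through it that passes through an entry of another hub of the same colour. Divide all weights by $32\alpha$, so that the candidates for each exit have total weight at least $1$. Let two candidates conflict if they use the same entry, or if one has a vertex of depth at least $r-d$ within distance $d$ of the other. The candidates in conflict with a given one have weight at most $1/4+O(r2^{-r})\le1/2$. Theorem~\ref{thm:ab} selects one candidate for each exit with no conflicts.

The selected links of each colour form a $(6r+1)$-network, since every centre is a junction and every cell is adjacent to cells of all colours. All junctions are branching vertices of hubs, so they are more than $d$ apart. If vertices of two different selected links are within distance $d$, then both have depth less than $r-d$ and lie in the same cell. The two links contain the paths from these vertices to the centre, and hence also the path between them. Thus the networks are disjoint and their union is $d$-sparse.
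\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:trees}.}
Put $b=4a+2$ and $d=4b+2$. We maintain a $d$-sparse subgraph $Q$ made of disjoint $10d$-sparse networks and of disjoint terminals. A \textit{terminal} for networks $F_1,\dots,F_{12}$ is a tree with thirteen leaves, a \textit{root} and twelve \textit{feet}. Its $i$-th foot lies on $F_i$, and otherwise it avoids the networks. The edge at the root, and the edge by which each junction is reached from the root, belong to $S$. One of the two pendant edges at the root is its socket. A \textit{port} of a network is a pendant edge of $Q$ whose end lies on this network at distance greater than $d$ from all junctions of $Q$.

Vertices, edges and paths of $\Phi_b(Q)$ are called \textit{free}, and until the last step routes refer to $\Phi_b(Q)$. A set of pendant edges is \textit{accessible} if every free vertex has a route of constant length to one of them.

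The construction consists of fewer than $40$ moves. Each move has a \textit{site} $X$, which is an $h$-sparse subgraph for a constant $h$ much larger than the constants of the earlier steps. Everything added to $Q$ in the move lies in $X$. Deletions are made by the following two operations.

\smallskip\noindent
\textit{Clearing $X$.} Delete every thread of a network that comes within distance $d$ of $X$. Delete every terminal that comes within distance $d$ of $X$ or has a foot on a deleted thread. Consider a $t$-network, where $h$ is much larger than $t$ and $d$. Because $X$ is $h$-spaced, a junction at distance greater than $d$ from $X$ loses at most one thread, and no surviving thread joins two junctions that have lost one. So the minimum degree remains at least $2$ and thread lengths at most double. By walking away from $X$ we see that the network is still $t'$-dense, with $t'$ depending only on $t$ and $d$.

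\smallskip\noindent
\textit{Opening a port.} Let $P$ be a component of the site which is a path of length greater than $b$ ending at a vertex $f$ of a network $F$. Suppose that $f$ is a nearest vertex of $F$ for every vertex of $P$ within distance $d$ of $F$. Clear $P$, but spare $F$. If a junction of $F$ is within distance $d$ of $f$, delete one thread at this junction which does not contain $f$, together with the terminals standing on it. Now $P$ is a route to a port of $F$. Since $F$ is $2d$-spaced, $Q\cup P$ is $d$-sparse.

\smallskip

Both operations leave a union of threads of $Q$, so they preserve sparseness.

\medskip\noindent
Claim 1. \textit{Suppose that at some moment the ports of a network, or the sockets of a family of terminals, are accessible. Then they remain accessible, with a bound on route lengths that is independent of the constants chosen later.}

\medskip\noindent
Proof of Claim~1. Let $\rho_0$ be the bound at that moment. As the number of moves is bounded, the networks and terminals then present change only within some distance $c$ of the later sites, where $c$ is independent of the later constants. Everything added later lies in these sites. Hence $Q$ does not change within distance $\rho_0+d$ of a vertex whose distance from all later sites exceeds $\rho_0+c+d$. If such a vertex is free, its old route survives. By Lemma~\ref{lem:escape}, every free vertex is joined to such a vertex by a free path whose length is bounded in terms of $\rho_0+c+d$. This proves Claim~1.

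\medskip\noindent
\textbf{Step 1.} \textit{Networks for $Z$.} By Lemma~\ref{lem:net}, start with twelve networks $F_1,\dots,F_{12}$ whose union is $10d$-sparse.

\medskip\noindent
\textbf{Step 2.} \textit{Terminals for $Z$.} Choose a large $h$ and a maximal set $O$ of vertices at mutual distance greater than $100h$. Let $Y$ arise from $\Phi_b(Q)$ by removing the balls of radius $20h$ about the vertices of $O$. Every vertex of $Y$ starts an infinite non-backtracking walk in $Y$: of any two consecutive free vertices one has three free neighbours, so we can always turn away from a ball in time. Thus every component of $Y$ contains a circuit. Lemma~\ref{lem:rep} gives a set $A\subseteq V(Y)$, with mutual distances greater than $1000h$, that can be reached from every vertex of $Y$ by a path of constant length in $Y$.

Since $S$ is $R$-dense, any path of constant length can be prolonged by at most $2R+3$ edges so as to end with an edge of $S$. For each $v\in A$ take a shortest path to $O$ and prolong it in this way. The final edge will be the root edge of a terminal, and the edge before it the socket. Continue for more than $h$ steps, reach an edge of $S$, and branch at its far end. Repeat this, in at most four levels, until there are twelve branches, and prolong each of them by $h$ edges. The union of all these trees and of the paths leading to them is the first site of this step. Clear it.

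Next prolong the $i$-th branch of each tree by a shortest forward path to $F_i$. These paths form the second site. Open a port at the end of each of them, and add the resulting terminals to $Q$.

Each new terminal lies within distance $10h$ of $O$, so all vertices of $Y$ stay free. The path from $v\in A$ to its socket is a route, and so every vertex of $Y$ has a route of constant length to a socket. From any other free vertex we reach $Y$ by Lemma~\ref{lem:escape}, applied first to $O$ with $\ell=30h$ and then to the first site. Hence the sockets are accessible.

\medskip\noindent
\textbf{Step 3.} \textit{Networks and terminals for $W$.} From now on $D$ is given and every $h$ exceeds it. Take twelve further networks whose union is $h$-sparse, clear their union, and add them to $Q$. Then repeat Step~2 for these networks.

\medskip\noindent
\textbf{Step 4.} \textit{Ports.} Treat each of the $24$ networks $F$ in turn, each time with a new and much larger $h$. Apply Lemma~\ref{lem:rep} to $\Phi_b(Q)$ with mutual distances greater than $2h$. Join each chosen vertex to $F$ by a shortest path, and open a port at its end. All vertices that were free now have routes of constant length to ports of $F$, and the newly free vertices reach them by Lemma~\ref{lem:escape}.

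By Claim~1 there is a constant $\rho^*$ such that, whatever constants are used in Step~5, every free vertex will afterwards have a route of length at most $\rho^*$ to a port of every network. Fix a constant $h_0$ much larger than all the previous ones, and then a constant $K$ much larger than $h_0$.

\medskip\noindent
\textbf{Step 5.} \textit{Making the free part highly connected.} Take $K$ disjoint $t$-networks $N_1,\dots,N_K$ whose union is $h$-sparse. Clear this union, but do not add it to $Q$.

For each $j$, label every vertex of $G$ by a nearest component of $N_j$. The edges whose ends have different labels define a multigraph on the components of $N_j$. It is $k$-edge-connected, because $G$ is $k$-solid and every component contains a circuit. Each of its edges yields a path of length at most $2t+1$ between the two components. Let two such paths conflict if they are within distance $h'$, a new large constant. For large $k$, Theorem~\ref{thm:ab} selects paths at mutual distance greater than $h'$ which extend every $N_j$ to a connected subgraph $T_j$. Clear their union. Now all the $T_j$ are free, and every edge lies in at most two of them.

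Finally, apply Lemma~\ref{lem:rep} to $\Phi_b(Q)$ to obtain widely separated sets $A_1,\dots,A_K$. Join each vertex of $A_j$ to $T_j$ by a shortest path, and clear these paths. Using Lemma~\ref{lem:escape} for the newly free vertices, we get a constant $\rho^{**}$ such that every free vertex is joined to every $T_j$ by a free path of length at most $\rho^{**}$.

\medskip\noindent
\textbf{Step 6.} \textit{Connecting the networks.} Let $F$ be one of the $24$ networks. For every free vertex choose a shortest route to a port of $F$, and label the vertex by the component of $F$ reached. The free edges whose ends have different labels define a multigraph $H_F$ on the components of $F$.

\medskip\noindent
Claim 2. \textit{Every edge-cut of $H_F$ has at least $K/2$ edges.}

\medskip\noindent
Proof of Claim~2. Divide the components of $F$, and with them the free vertices, into two nonempty classes. Suppose that the set $B$ of free edges between the classes has fewer than $K/2$ elements. Every component of $F$ contains a circuit of length at least $k$. Junctions of $F$ are more than $10d$ apart, and so are the feet on $F$, so every path of length $8d$ on this circuit carries a port. The vertices at distance $b+1$ from $F$ beyond a port are labelled by its component. For large $k$, each class therefore contains a vertex at distance greater than $\rho^{**}$ from $B$. It follows that every $T_j$ meets both classes and hence contains an edge of $B$. Thus $|B|\ge K/2$, a contradiction which proves Claim~2.

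\medskip

An edge of $H_F$ and the routes from its two ends yield a path of length at most $2\rho^*+1$ between ports of two components of $F$. Call it a \textit{tie}. It is free except for $b+1$ vertices at each end. Let two ties, for the same network or not, conflict if they are within distance $h_0$. The number of conflicts of a tie is bounded in terms of $\rho^*$ and $h_0$. By Claim~2 and the choice of $K$, Theorem~\ref{thm:ab} selects conflict-free ties which make all $24$ networks connected. Their union is the last site. Adding it to $Q$ gives a subgraph $Q^+$.

This subgraph is $b$-sparse. Indeed, if a vertex of a tie is within distance $b$ of a vertex $y$ of $Q$, then it is within distance $b$ of an end $f$ of the tie, and the path from $f$ to $y$ lies in $Q$ because $2b\le d$. The new junctions are ends of ports, and the two ends of a tie are more than $d$ apart because $Q$ is $d$-spaced.

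\medskip\noindent
\textbf{Step 7.} \textit{The trees.} The \textit{core} of a terminal is the union of its threads that contain no foot. Take the first twelve networks with their ties and terminals, and contract each core to a vertex. Any two cores are joined by twelve edge-disjoint paths, one through each network. By Theorem~\ref{thm:conn} there are edge-disjoint paths joining the cores into a tree. They are internally disjoint, since all other vertices have degree at most $3$. Let $Z$ be the union of these paths and the cores. It is an $S$-tree whose nodes are the edges of $S$ specified in the definition of a terminal. Define $W$ in the same way from the other twelve networks. Then $U=Z\cup W$ is a union of threads of $Q^+$, so it is $b$-spaced.

To prove (i), apply Lemma~\ref{lem:escape} in $\Phi_a(U)$, first to all the sites after Step~2 and then to $Q$ with $\ell=b+1$. We arrive at a vertex whose route from Step~2 has survived, as in Claim~1. It is also a route with respect to $\Phi_a(U)$, and it leads to a socket of $Z$. The total length is bounded in terms of the constants of Steps~1 and~2, which do not depend on $D$. Statement (ii) follows in the same way from Step~3.

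Finally, $W$ lies in four $D$-spaced sites: the three of Step~3 and the union of the ties. Let $P$ be a path of length $\ell$. A component of $P\cap W$ can begin only where $P$ enters (or starts in) one of these four sites, at a junction of the first or of the second site, at a root, at a foot, or at the first or the second end of a tie. Each of these ten things happens at most $\ell/D+1$ times along $P$. This proves (iii) and completes the proof. \hfill$\square$

\section{Main result}\label{sec:main}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Spanning closed trails are preserved by contraction, so we may replace $S$ by a maximal subset of edges at mutual distance at least $10$. This subset is $(R+11)$-dense. By Lemma~\ref{lem:flip} we can flip some of its edges so that the graph becomes $\gamma$-frustrated. This does not change $G/S$. Afterwards $G$ is $\lfloor k/6\rfloor$-solid and $S$ is $(2R+22)$-dense.

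Choose $a$ with $2^{-a}\le\gamma/400$. Take $\rho$ from Theorem~\ref{thm:trees}, then $D$ from Theorem~\ref{thm:round}, then $\rho'$ from Theorem~\ref{thm:trees}, then $L$ from Theorem~\ref{thm:round}, and finally a large $k$. Let $Z$ and $W$ be the trees provided by Theorem~\ref{thm:trees}.

On $Z$, let $x$ be $1$ on the nodes and $0$ on the wires. On the pendant edges of $Z$, let it be $0$ if the edge is incident with a node and $1$ otherwise. Then $x$ sums to $1$ at every vertex of $Z$. Let $x$ be $1/3$ on the sockets of $W$ and $0$ on its other pendant edges. Extend $x$ by Lemma~\ref{lem:smooth}, and let $M$ be the set given by Theorem~\ref{thm:round}.

Let $H$ arise from $G$ by contracting the nodes of both trees. Add to $M$ every second edge of each wire of $W$. Now every $3$-valent vertex of $H$ is incident with exactly one edge of $M$, and the contracted nodes of $Z$ with none. The number of $3$-valent vertices is even, so an even number of nodes of $W$ are incident with an odd number of edges of $M$. Switching a wire to its other set of alternate edges changes this parity exactly at its two end nodes. Since the wires form a tree on the nodes of $W$, we can switch some of them so that all the parities become even.

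All degrees in $H-M$ are now even. They are also positive, because every node has a pendant edge of value $0$. The image of $Z$ is a connected subgraph of $H-M$. Suppose that some component of $H-M$ misses it. This component contains a circuit, which expands to a circuit $C$ of $G$ avoiding $Z$. The circuit $C$ never uses two consecutive edges of a wire of $W$, and wires have length at least $2$, so $C$ has no five consecutive vertices in $W$. As the girth exceeds $L$, it contains a strand of length $L$ avoiding $Z$, contrary to the choice of $M$. Hence $H-M$ is connected. Its Euler tour is a spanning closed trail of $H$, and it yields one in $G/S$.

The tour visits every $3$-valent vertex of $H$ once, and every $4$-valent vertex once or twice. Split a vertex visited twice according to the two passages. Split a $4$-valent vertex visited once so as to separate the two edges of the tour, and insert the new edge into the tour. The result is a hamiltonian circuit in a cubic graph which differs from the original one by flips of edges of $S$. \hfill$\square$

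\medskip\noindent
\textit{Proof of Corollary~\ref{cor:flow}.}
The edges of a spanning closed trail of $G/S$ form an even subgraph $C_1$ containing a spanning tree. The sum modulo $2$ of the fundamental circuits of the edges outside $C_1$ is an even subgraph $C_2$ containing all these edges. Both $C_1$ and $C_2$ extend to even subgraphs of $G$ by adding edges of $S$. Their characteristic functions are the two coordinates of the required flow. \hfill$\square$

\medskip\noindent
\textit{Proof of Theorem~\ref{thm:delete}.}
Let $U$ be a maximal subset of the given set with mutual distances greater than $22$. Apply Theorem~\ref{thm:round} with $a=5$, $Z=W=U$, $\rho=\rho'=R+22$, and $x=1/3$ on all edges. Shortest paths to $U$ are routes, and (iii) holds trivially. The set $M$ induces a matching of $G-U$, and the remaining edges of $G-U$ form disjoint paths. Use one colour for the matching and the other two for the paths. \hfill$\square$

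\section{Remarks and open problems}\label{sec:rem}

Cyclic connectivity cannot be replaced by girth in Theorem~\ref{thm:main}. Substitute for each vertex of the Petersen graph a $3$-connected cubic graph of large girth with one vertex removed. The edges inside these pieces form a $0$-dense set whose contraction is the Petersen graph. This example has $3$-edge-cuts, however, and our proof uses far more connectivity than appears necessary.

\medskip\noindent
\textbf{Problem 1.} Does Theorem~\ref{thm:main} hold with an absolute constant $k$, or even with $k=7$, if the girth is large in terms of $R$?

\medskip

The set $S$ enters the proof twice. It makes the graph frustrated in Lemma~\ref{lem:flip}, and it allows the two trees to branch. Some hypothesis of the first kind is needed in Lemma~\ref{lem:smooth}, because in a bipartite graph the prescribed values must balance across every edge-cut. This suggests the following step towards the conjecture of Jaeger and Swart, in which only the second use of $S$ has to be eliminated.

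\medskip\noindent
\textbf{Problem 2.} Is there, for every $\gamma>0$, a $k$ such that every $\gamma$-frustrated cyclically $k$-edge-connected cubic graph is $3$-edge-colourable?

\end{document}
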